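\documentclass[fleqn,12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\nc}{N_\mathrm{c}}
\newcommand{\nf}{N_\mathrm{f}}
\newcommand{\qs}{Q_\mathrm{s}}
\newcommand{\xt}{\mathbf{x}}
\newcommand{\yt}{\mathbf{y}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\kt}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\re}{Re}

\title{Quark energy density in the classical fields of two nuclei
and the initial chemical composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute analytically the energy density and pressures of the quarks in the
classical color field of two colliding nuclei at small proper time. The result is
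gauge invariant and renormalized. It holds to all orders in both color sources,
for any number of colors and any quark mass, and depends on each nucleus only
through its dipole amplitude. For heavy quarks we also obtain the time dependence
through the formation of the pair. We show that the instantaneously produced number
of pairs defined in earlier numerical work is ultraviolet divergent, and that the
energy per unit rapidity which such pairs would carry is absent.
\end{abstract}

\section{Introduction}

Just after a high energy collision, the matter between two nuclei is a strong
classical color field, the glasma. Two questions about quarks arise in this picture.
The first is whether light quarks are abundant from the start, or must be generated
later by scattering \cite{KM}. The second is how their abundance depends on their mass.

Gelis, Kajantie and Lappi (GKL) \cite{GKL,GKLprl} studied both questions by solving the
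Dirac equation on a lattice in the McLerran-Venugopalan (MV) model \cite{MV}. They found
nearly the equilibrium number of pairs, many of them present already at proper time
$\tau=0^+$. The mass dependence was unexpectedly weak, and they left heavy quarks open.
The spinors on the light cone were derived in Ref.~\cite{GKL11}, following the Abelian
solution \cite{Baltz}. Gelis and Tanji \cite{GT} put them in boost invariant form and
stressed that a particle number at finite time is ambiguous. Later calculations use
uniform fields \cite{Taya}, start from a quark vacuum at a late time \cite{TB}, or apply
the constant field Schwinger rate to an Abelian projection of the glasma \cite{BNT}.
Analytic results for the actual collision field require at least one nucleus to be dilute
\cite{GV,BGV}. For gluons, in contrast, the initial energy density is known in closed
form for two dense nuclei \cite{Lappi}, and it is the first term of the widely used
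small $\tau$ expansion \cite{FKL,Carr}.

In this paper we derive the corresponding formula for quarks, Eq.~(\ref{main}) below.
To our knowledge it is the first closed expression for a gauge invariant measure of the
quark content with both nuclei dense. As in Ref.~\cite{GKL}, the quarks do not act back
on the field.

\section{The analytic calculation}

\subsection{The background field}

We absorb $g$ into the field, so that the kinetic momentum is $\Pi_i=p_i+A_i$, and set
$u=t+z$, $v=t-z$, $\tau^2=uv$. The field vanishes for $u,v<0$. It equals the transverse
pure gauge $\alpha_1$ for $u<0<v$ and $\alpha_2$ for $v<0<u$, where
$\alpha_n^i=-iU_n^\dagger\partial_iU_n$ and $U_n$ is the Wilson line of nucleus $n$.
In the future cone, in the gauge $A_\tau=0$, one has \cite{KMW}
\begin{align}
&A_i=\alpha_1^i+\alpha_2^i+O(\tau^2),\qquad A_\eta=\half\tau^2E+O(\tau^4),\label{init}\\
&E=-i[\alpha_1^i,\alpha_2^i],\qquad
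B\equiv i[\Pi_1,\Pi_2]_{\tau=0}=i\epsilon^{ij}[\alpha_1^i,\alpha_2^j].\nonumber
\end{align}

We take the nuclei to be independent, and each ensemble to be invariant under
translations, rotations and global color rotations. The $\alpha_n$ are assumed smooth,
with finite moments of all derivatives. We denote by $Q$ the largest momentum scale of
the ensembles. These assumptions cover the MV model with smoothed sources, as well as
non-Gaussian models. Without smoothing even the gluon energy density is infinite at
$\tau=0$ \cite{Lappi}.

The dipole amplitude defines a probability distribution $\varphi_n$:
\begin{equation}
\langle U_n^\dagger(\xt)U_n(\yt)\rangle=\int\!\ud^2\kt\,\varphi_n(k)\,e^{i\kt\cdot(\xt-\yt)},
\qquad \kappa_n=\int\!\ud^2\kt\,k^2\varphi_n(k).
\end{equation}
Then $\langle\alpha_n^i\alpha_n^j\rangle=\half\delta^{ij}\kappa_n$. With
$r=\nc^2/(\nc^2-1)$ we have $\langle\tr E^2\rangle=\langle\tr B^2\rangle=r\nc\kappa_1\kappa_2$
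and $\langle\tr EB\rangle=0$. The initial gluon energy density is \cite{Lappi}
\begin{equation}
\eps_g=2r\nc\kappa_1\kappa_2/g^2 .
\end{equation}

\subsection{The Dirac sea on the light cone}

We first rewrite the solution of Refs.~\cite{GKL11,GT} in operator form. Split the spinor
of one flavor, of mass $m>0$, into right and left moving two-component parts.
Outside the future cone they obey
\begin{equation}\label{dirac}
2i\partial_uR=DL,\qquad 2i\partial_vL=DR,\qquad D=\sigma_1\Pi_1+\sigma_2\Pi_2+\sigma_3m .
\end{equation}
Here $D$ is the free operator $D_0$ in the past quadrant and $D_n=U_n^\dagger D_0U_n$ in
the side quadrants. $R$ is continuous across $u=0$ and $L$ across $v=0$.

A mode with wave number $\nu$ in rapidity has $R=|v|^{-s}a_\pm$ on the half lines $u=0$,
$\pm v>0$, and $L=|u|^{s-1}b_\pm$ on $v=0$, $\pm u>0$. We use the notation
\begin{equation}
s=\half+i\nu,\qquad w=s(1-s),\qquad S(D)=D\,(D^2)^{-s},\qquad
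\chi=4^{i\nu}\frac{\Gamma(s)}{\Gamma(1-s)} .
\end{equation}
For real $\nu$ the operators $S_n=S(D_n)$ are unitary. Equation~(\ref{dirac}) is solved by
\begin{equation}
(R,L)=\int_0^\infty\!\ud\lambda\,\lambda^{-s}e^{\lambda u-D^2v/4\lambda}
\Big(\frac{D}{2i\lambda}\,c,\;c\Big).
\end{equation}
Evaluating this on the boundaries of the quadrant $u<0<v$ gives $a_+=-i\chi S_1b_-$.
By symmetry, $b_+=-i\chi^*S_2^{-1}a_-$. Rotating $\lambda$ to the positive imaginary axis
gives the incoming negative energy solutions, for which $a_-=-e^{\pi\nu}\chi S_0b_-$.
The filled modes therefore satisfy $a_+=-e^{-\pi\nu}\chi Wb_+$, and the projector on them is
\begin{equation}\label{proj}
P_W=\frac{1}{2\cosh\pi\nu}
\begin{pmatrix}e^{-\pi\nu}&-\chi W\\-\chi^*W^\dagger&e^{\pi\nu}\end{pmatrix},
\qquad W=S_1S_0^{-1}S_2 .
\end{equation}
In the same way, the vacuum of any static $D$ is $P_{S(D)}$.

In the future cone $a_+$ and $b_+$ become functions of $\tau$, regular at $\tau=0$. The spinor
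$\Psi=(\tau^{-i\nu}a_+,\tau^{i\nu}b_+)$ obeys
\begin{equation}\label{ham}
i\partial_\tau\Psi=H\Psi,\qquad H=\Sigma_1D(\tau)+\Sigma_3\,\frac{\nu+A_\eta}{\tau},
\end{equation}
where the Pauli matrices $\Sigma_k$ act on the two entries of $\Psi$. If $P(\tau)$ is the
evolved projector, the comoving energy density is
\begin{equation}
\eps_q=\eps[W]=\frac1\tau\int\frac{\ud\nu}{2\pi}\Tr[HP(\tau)] .
\end{equation}
Here $\Tr$ is the ensemble averaged trace per unit transverse area. Pauli-Villars
regularization and subtraction of the vacuum are understood. Until Sec.~\ref{sec:res} the
charge is renormalized at zero momentum. From now on $D$ means $D(0^+)$.

\subsection{Expansion at small proper time}\label{sec:small}

We count each $\alpha_n$, and each derivative acting on it, as one unit of dimension.
By causality, the energy density at a point involves the field and the kernel of $P_W$
only within a distance $\tau$. There the field can be Taylor expanded, and the diagonal
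blocks of $P_W$ are constants. The only nonlocal object is $W$. It is a pseudodifferential
operator, and the term of dimension $n$ in the expansion of its symbol is local and of
order $p^{1-2\re s-n}$. We write $W=W_\mathrm{loc}+W_\mathrm{rem}$, where
$W_\mathrm{loc}$ contains the terms $n\le4$.

The diagonal blocks and $W_\mathrm{loc}$ give a series of local monomials. Quark momenta
$p\sim1/\tau$ give a monomial of dimension $d\ge5$ a coefficient of order $\tau^{d-4}$, up
to logarithms. Momenta $p\sim m$ give at most $\tau^{d-5}$, because at least $d-4$ units
come from $H$ and all but one of these cost a factor $\tau$. Odd dimensions average to
zero by isotropy, so only $d\le4$ survives as $\tau\to0$. Terms involving one nucleus alone
cancel, since one nucleus leaves a gauge transform of the vacuum in the future cone.
Terms linear in $\alpha_1$ or $\alpha_2$ average to zero. What remains is
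$\alpha_1\alpha_1\alpha_2\alpha_2$ without derivatives. We call this term $\eps_4$, so that
\begin{equation}\label{split}
\eps_q=\eps_4+\eps_\mathrm{rem}+o(1),\qquad \eps_4\propto\kappa_1\kappa_2 .
\end{equation}

Iterating Eq.~(\ref{ham}) once, we find that $W_\mathrm{rem}$ contributes
\begin{equation}\label{mellin}
-\frac{1}{8\pi^2}\re\int\!\ud\nu\,\frac{\Gamma(s)^2}{1-s}\Big(\frac\tau2\Big)^{-2s}
\Tr\big[(D+O(\tau^2))\,W_\mathrm{rem}\big].
\end{equation}
The trace converges for $\re s>-\half$. The evolution does not spoil this at
$p\tau\gtrsim1$, since $H-\nu/\tau$ generates contractions for $\re s\le\half$. We can thus
move the contour to the left of $s=0$, where the integral vanishes with $\tau$. The double
pole requires $F(s)=\Tr[DW]$ to first order in $s$, with the terms of dimension $\le4$
removed. We have
\begin{equation}\label{wexp}
W=D_1\big[D_0^{-1}-s\ln D_1^2\,D_0^{-1}+sD_0^{-1}\ln D_0^2-sD_0^{-1}\ln D_2^2\big]D_2+O(s^2).
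\end{equation}
\emph{Each term here is a polynomial in the field of at least one nucleus.} This is why
the problem can be solved with both nuclei dense.

The first and third terms give traces at most cubic in the fields. Their mixed parts average
to zero, and the rest is local of dimension $\le2$. Hence $F(0)=0$ and
$\eps_\mathrm{rem}=-F'(0)/4\pi$. In the second term we put $D=D_1+\sigma\cdot\alpha_2$ and
$D_0^{-1}D_2=1+D_0^{-1}\sigma\cdot\alpha_2$, and average over nucleus 2. Apart from a vacuum
term, this leaves $-s\kappa_2\Tr[D_1\ln D_1^2\,D_0^{-1}]$. The average over nucleus 1 now shifts
the momentum in $D_1$ by $\kt$, with weight $\varphi_1$. Spin and color give a factor $2\nc$,
and the momentum integral is
\begin{equation}\label{feyn}
\int\!\frac{\ud^2\pt}{(2\pi)^2}\frac{\pt\cdot(\pt+\kt)+m^2}{p^2+m^2}
\ln\big[(\pt+\kt)^2+m^2\big]\;\to\;-\frac{k^2}{4\pi}\int_0^1\!\ud x\,\ln\frac{\Delta}{m^2},
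\end{equation}
where $\Delta=m^2+x(1-x)k^2$ and the arrow removes the Taylor terms through $k^2$.
To verify this, replace the logarithm by the power $-\delta$ of its argument. A Feynman
parameter gives
\[
\frac1{4\pi}\int_0^1\!\ud x\,x^{\delta-1}
\Big[\frac{\delta\,\Delta^{1-\delta}}{\delta-1}-2x(1-x)k^2\Delta^{-\delta}\Big].
\]
After the subtraction the first term is $O(\delta^2)$, and $-\partial_\delta$ of the second
gives Eq.~(\ref{feyn}). The fourth term of Eq.~(\ref{wexp}) is the same with
$1\leftrightarrow2$. Altogether
\begin{equation}\label{rem}
\eps_\mathrm{rem}=-\frac{\nc\kappa_1\kappa_2}{8\pi^2}\ln\frac{\Lambda_1^2\Lambda_2^2}{m^4},
\qquad
\ln\Lambda_n^2=\int\!\ud^2\kt\,\frac{k^2\varphi_n(k)}{\kappa_n}\int_0^1\!\ud x\,\ln\Delta .
\end{equation}

\subsection{The local term}

The coefficient in $\eps_4$ does not depend on the ensemble. We may therefore use constant
fields $\alpha_n^i=e_n^iT_n$, with random unit vectors $e_n$ and random color matrices $T_n$.
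The trace of two $T_1$ and two $T_2$ averages to $\nc\kappa_1\kappa_2$, with an extra factor
$1-r$ for the crossed order $T_1T_2T_1T_2$. We write $X=p^2+m^2$, $\xi=m^2/X$, $S=S_0(\pt)$ and
$\partial_i=\partial/\partial p_i$, and let $\spn$ be half the trace over $\sigma$ indices.

Put $V=S(D)$. The difference $W-V$ starts at dimension two. In $\eps[W]-\eps[V]$ we thus
need only the static $D$ and the first order in $E$; the terms omitted in Eq.~(\ref{init})
have dimension three or more. The energy $\eps[V]$ is a gauge invariant functional of the
glasma field alone. At dimension four it is a combination of $\tr E^2$, $\tr B^2$ and
$\tr EB$, which can be evaluated in Abelian fields. The vacuum of a constant field has no
renormalized energy at this order \cite{Schwinger}, so the $\tr B^2$ term is zero.

\paragraph{Static evolution.}
Drop $A_\eta$ for the moment, and let $J_-=J_{-s}(|D|\tau)$ and $J_+=J_{1-s}(|D|\tau)$.
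The solution of Eq.~(\ref{ham}) starting from $(a_+,b_+)=(1,0)$ is
\begin{equation}\label{bessel}
\Psi=\Gamma(1-s)\,(|D|/2)^{i\nu}\sqrt{|D|\tau/2}\;\big(J_-,\,-i\,\mathrm{sgn}(D)J_+\big),
\end{equation}
and the one starting from $(0,1)$ is $(-\Psi_2^*,\Psi_1^*)$. With Eq.~(\ref{proj}) these give
\begin{align}
&\eps[W]-\eps[V]=-\frac14\re\int\!\frac{\ud\nu}{\cosh^2\pi\nu}
\Tr\big[D^2K\,(V^\dagger W-1)\big],\label{static}\\
&K=J_-^2+J_+^2+\frac{2i\nu}{|D|\tau}J_-J_+ .\nonumber
\end{align}

We need $\Tr[G(W-V)]$ for $G=f(D^2)V^\dagger=D\tilde f(D^2)$, where $\tilde f=X^{s-1}f$.
Define the covariant symbol of a kernel $O(\xt)$ as the Fourier transform of
$e^{iA\cdot\xt/2}O(\xt)e^{iA\cdot\xt/2}$. The trace of a product of two operators is the
integral of the product of their symbols. By the constant field heat kernel \cite{Schwinger},
the symbol of $D\tilde f(D^2)$ is
\begin{equation}\label{symb}
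D_0\tilde f+mB\tilde f'-B^2\big(\tfrac13p^2D_0\tilde f'''+\sigma\cdot\pt\,\tilde f''\big)+\dots
\end{equation}
Covariant derivatives of $B$ are traceless and do not contribute at our order. The case
$\tilde f=X^{-s}$ gives $V$. At dimension two,
\begin{equation}\label{two}
W-V=\alpha_1^i\alpha_2^j\,\partial_iS\,S^\dagger\partial_jS
-\half\{\alpha_1^i,\alpha_2^j\}\,\partial_i\partial_jS+s\,mB\,X^{-s-1}.
\end{equation}
At dimension four there are four contributions to $\Tr[G(W-V)]$. We list them as integrands of
$2\nc\kappa_1\kappa_2\int\ud^2\pt\,(2\pi)^{-2}X^{-2}$.

(i) The first term of Eq.~(\ref{symb}), paired with $W$, gives the trace of $W$ times the
symmetrized Taylor series of $G(\pt+\alpha_1+\alpha_2)$. First treat the $T_n$ as commuting.
After a shift of $\pt$ we have $f$ times a product of $S^\dagger$ and $S$, alternating at the
corners of a parallelogram. This product is an SU(2) matrix times a phase. With the unit
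three-vector $\mathbf n=(\pt,m)/\sqrt X$, its expansion gives $Y_Af$, where
\begin{align}
Y_A&=X^2\Big[-\tfrac18|\partial_i(\mathbf n\times\partial_j\mathbf n)|^2
-\tfrac18\nu^2(\partial_i\partial_j\ln X)^2+\tfrac1{16}i\nu\,(\partial^2)^2\ln X\Big]\nonumber\\
&=-w-\xi(1-\xi)(1-2w)+i\nu(4\xi-6\xi^2).\label{YA}
\end{align}

(ii) The crossed terms of the same trace have an additional weight $-r$. With
$d_n=e_n\cdot\partial$ they are
\[
\tfrac1{12}(d_1^2d_2^2G)S+\tfrac16(d_1d_2^2G)\,d_1S+\tfrac16(d_1^2d_2G)\,d_2S
+\half(d_1d_2G)\,d_1S\,S^\dagger d_2S .
\]
Averaging over $e_n$ and integrating by parts gives $-rCf$, where
\begin{align}
C&=\tfrac18X^2\spn\big[S^\dagger\partial_i\partial_j
\big(\partial_iS\,S^\dagger\partial_jS-\half\partial_i\partial_jS\big)\big]\\
&=-w(s^2-\half)-\xi(s+1)(2s^3-s^2-\tfrac52s+\tfrac32)+\xi^2(s+2)(s^3-2s+1).\nonumber
\end{align}
Here we used that the symmetric part of $\partial_iS\,S^\dagger\partial_jS$ is
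\[
X^{-s-1}\big[(1-2s)(p_i\sigma_j+p_j\sigma_i)-\delta_{ij}D_0+4s^2p_ip_jD_0/X\big].
\]

(iii) The $B^2$ term in the symbol of $-V$ gives $\tfrac13r(1-\xi)w(s+1)f$.

(iv) The term $mB\tilde f'$ multiplies Eq.~(\ref{two}). Only the part $i\nu mBX^{-s-1}$ of
$\spn(W-V)$ survives the color average, giving $r\,i\nu\xi\,[(s-1)f+Xf']$.

In Eq.~(\ref{static}) we have $f=XK$, and the Bessel recurrences give $f'=\half(J_-^2+J_+^2)$.
The integrands fall like $p^{-3}$, so they need no regulator and leave no surface terms.

\paragraph{The electric field.}
To our order $E$ commutes with $D$. Write $H=\mathbf h\cdot\bS+\half E\tau\Sigma_3$ with
$\mathbf h=(D,0,\nu/\tau)$. The substitution
$\Psi=e^{iE\bth_1\cdot\bS}e^{iE^2\bth_2\cdot\bS}\Psi_0$ removes $E$ from Eq.~(\ref{ham})
through second order if
\[
\dot\bth_1=2\mathbf h\times\bth_1-\half\tau\,\hat{\mathbf z},\qquad
\dot\bth_2=2\mathbf h\times\bth_2+\half\tau\,\hat{\mathbf z}\times\bth_1,
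\qquad \hat{\mathbf z}=(0,0,1).
\]
These equations have the polynomial solutions
\begin{align}
\bth_1&=\Big(-\frac{\nu\tau}{2D},\;\frac{\tau}{4D},\;-\frac{w}{2D^2}\Big),\\
\bth_2&=\Big(\frac{\nu^2\tau}{3D^3}-\frac{\tau^3}{24D},\;-\frac{\nu\tau}{6D^3},\;
\frac{\nu w}{3D^4}-\frac{\nu\tau^2}{6D^2}\Big).\nonumber
\end{align}
Polynomial factors do not mix positive and negative frequencies at late times. The vacuum
of $\Psi_0$ is therefore the perturbative vacuum of the constant field, whose renormalized
energy and current vanish at this order. We can then use Eq.~(\ref{static}) for the full
energy, with two changes.

First, the substitution at $\tau=0$ multiplies $W$ by
$\exp(iEw/X-\tfrac23i\nu wE^2/X^2)$. By Eq.~(\ref{two}), the part of $\spn(V^\dagger W-1)$
that correlates with $E$ is $-iE[w+\xi(\half-w)]/X$. The new factor turns this into
\begin{equation}\label{eff}
iE\,\xi\,(w-\half)/X ,
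\end{equation}
and adds to the list above a fifth term, $r\,[\half w^2+\xi w(\half-w)-\tfrac23i\nu w]f$.

Second, the energy operator acting on $\Psi_0$ gains the term $-E\dot\bth_1\cdot\bS$.
By Eq.~(\ref{bessel}) this adds $-\tfrac i2E[sJ_-^2-(1-s)J_+^2]$ to $D^2K$, and this addition
multiplies Eq.~(\ref{eff}).

Collecting all terms, with the Bessel functions evaluated at $\sqrt X\tau$, we obtain
\begin{align}
\eps_4={}&-\frac{\nc\kappa_1\kappa_2}{8\pi}\int\!\frac{\ud\nu}{\cosh^2\pi\nu}
\int_{m^2}^\infty\!\frac{\ud X}{X}\,\big[(Y_A+rY_N)K+rZ\big],\label{e4}\\
Y_N={}&\half w(1-w)+\xi(1-\xi)(w^2-3w+1)
+i\nu\big[\tfrac23w-\xi(2+\tfrac{16}3w)+\xi^2(2+4w)\big],\nonumber\\
Z={}&\half\xi\big[i\nu(J_-^2+J_+^2)+(w-\half)\big(sJ_-^2-(1-s)J_+^2\big)\big].\nonumber
\end{align}
This holds for every value of $m\tau$.

\subsection{Results}\label{sec:res}

We now take $m\tau\to0$ in Eq.~(\ref{e4}). Let $\mu_\tau=2e^{-\gamma_E}/\tau$ and
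$\ell=\ln(m^2/\mu_\tau^2)$. In terms containing $\xi$ the $X$ integral is dominated by
$X\sim m^2$. There $J_+^2$ is negligible, $K\simeq J_-^2/[2(1-s)]$, and
$J_-\simeq(\sqrt X\tau/2)^{-s}/\Gamma(1-s)$. For a coefficient $q(s)$, the pole at $s=0$ gives
\begin{equation}
\int\!\frac{\ud\nu}{\cosh^2\pi\nu}\,q(s)J_-^2\;\to\;
\frac2\pi\Big[q'(0)-q(0)\ln\frac{X}{\mu_\tau^2}\Big].
\end{equation}
For the terms without $\xi$ we use $(XK)'=\half(J_-^2+J_+^2)$ and
$\int_0^\infty J_a(t)^2\ud t/t=1/2a$, continued in $a$. These give
\begin{equation}
\int_{m^2}^\infty\!\frac{\ud X}{X}K=\frac{i\nu}{w}+\frac{(m\tau/2)^{-2s}}{2w\,\Gamma(1-s)^2}+O(m\tau).
\end{equation}
The weight $1/\cosh^2\pi\nu$ has integral $2/\pi$, and the mean values of $w$ and $w^2$ are
$\tfrac13$ and $\tfrac2{15}$. The contributions to $\pi$ times the double integral in
Eq.~(\ref{e4}) are then
\[
\renewcommand{\arraystretch}{1.3}
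\begin{array}{c|ccc}
 &\xi^0&\xi^1&\xi^2\\\hline
Y_AK&\ell&6+3\ell&-3-2\ell\\
Y_NK&\frac1{18}-\frac16\ell&-\frac73-2\ell&1+\ell\\
Z& &1+\frac12\ell&
\end{array}
\]
so that
\begin{equation}\label{e4small}
\eps_4\to\frac{\nc\kappa_1\kappa_2}{8\pi^2}
\Big[-2\ell-3+r\Big(\frac23\ell+\frac5{18}\Big)\Big].
\end{equation}

Passing to the $\overline{\mathrm{MS}}$ coupling at a scale $\bar\mu$ adds
$(g^2/24\pi^2)\,\eps_g\ln(\bar\mu^2/m^2)$ to $\eps_q$. Equations~(\ref{split}), (\ref{rem}) and
(\ref{e4small}) now give our main result. For each flavor, as $\tau\to0$,
\begin{equation}\label{main}
\boxed{\;\frac{\eps_q}{\eps_g}=\frac{g^2}{16\pi^2}\bigg[\Big(1-\frac1{\nc^2}\Big)
\Big(\ln\frac{\mu_\tau^4}{\Lambda_1^2\Lambda_2^2}-3\Big)
+\frac23\ln\frac{\bar\mu^2}{\mu_\tau^2}+\frac5{18}\bigg]+o(1).\;}
\end{equation}
The quark mass and all multiple scattering enter this ratio only through the scales
$\Lambda_n$ of Eq.~(\ref{rem}).

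The pressures follow from the conservation law
$\partial_\tau(\tau\eps_q)+p_L=\tau\langle\mathbf j\cdot\mathbf E\rangle$ and the trace identity.
By the power counting of Sec.~\ref{sec:small}, only the longitudinal dimension four part of
the right hand side could survive. It is proportional to Eq.~(\ref{eff}), hence to $m^2\tau^2$
up to logarithms. The trace anomaly is proportional to $\tr(E^2-B^2)$ and averages to zero.
The term $m\langle\bar\psi\psi\rangle$ also tends to zero: large momenta give $m^2\tau^2$, and
$\Tr[m\sigma_3W]$ from Eq.~(\ref{wexp}) averages to its vacuum value. Thus, up to $o(1)$,
\begin{equation}
p_L=-\eps_q+\frac{\nc\kappa_1\kappa_2}{2\pi^2}\Big(1-\frac r3\Big),\qquad
p_T=\half(\eps_q-p_L).
\end{equation}

For heavy quarks, $m\gg Q$, the expansion in dimension at fixed $m\tau$ is an expansion in
$Q^2/m^2$. Its leading term is Eq.~(\ref{e4}), which therefore describes the whole formation
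of the pair. For $m\tau\gg1$ we have $K\to2/(\pi\sqrt X\tau)$, while $Z$ is odd in $\nu$ or
oscillates. The energy is then that of pairs with the spectrum
\begin{equation}\label{born}
\frac{\ud N}{\ud y\,\ud^2\xt\,\ud^2\pt}=\frac{\nc\kappa_1\kappa_2}{4\pi^4X^2}
\Big[\frac{1+\xi(1-\xi)}3-r\Big(\frac1{10}+\frac{2\xi(1-\xi)}{15}\Big)\Big],
\end{equation}
namely $\tau\eps_4\to\nc\kappa_1\kappa_2\,(\tfrac{34}{45}-\tfrac{53}{225}r)/(2\pi^3m)$.

There are three checks of the algebra.
\begin{enumerate}
\item The bracket in Eq.~(\ref{born}) equals
$\half\int_0^1\ud x\,(1-2r\zeta)[1-2\zeta+4\xi(1-\xi)\zeta]$, with $\zeta=x(1-x)$.
Equation~(\ref{born}) is thus the known $gg\to q\bar q$ cross section \cite{Comb}, folded with
the gluon densities $2\nc\kappa_n/(\pi g^2)$ per unit area and rapidity.
\item The logarithms of $m$ in Eq.~(\ref{e4small}) cancel separately against Eq.~(\ref{rem})
and against the charge renormalization. Equation~(\ref{main}) has a finite massless limit.
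\item For $f=X^{1-s}$ we have $G=D$, and $\Tr[DW]$ has no crossed terms. Contributions
(ii)--(iv) must then equal the $B^2$ term of $-\Tr(D^2)^{1-s}$, which is a sum over Landau
levels. Both are $(1-s)m^{-2s}\langle\tr B^2\rangle/6\pi$.
\end{enumerate}

\section{Discussion}

GKL count pairs by projecting on free spinors in the transverse Coulomb gauge \cite{GKLprl}.
At $\tau=0^+$ this number is the trace of $P_W(1-P_{S_0})$, with $W$ transformed to that gauge.
By Eq.~(\ref{proj}),
\begin{equation}\label{number}
\frac{\ud N}{\ud y\,\ud^2\xt}=\frac1{8\pi}\int\!\frac{\ud\nu}{\cosh^2\pi\nu}\Tr|W-S_0|^2 .
\end{equation}
Let $A_i$ be the initial potential in the chosen gauge. The symbol of $W-S_0$ is
$A_i\partial_iS+O(p^{-2})$, and the angular average of $2\spn(\partial_iS^\dagger\partial_jS)$
at large $p$ is $4w\,\delta_{ij}/p^2$. With a cutoff $p_\mathrm{max}$ on the quark momentum,
\begin{equation}
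\frac{\ud N}{\ud y\,\ud^2\xt}=\frac{\langle\tr A_iA_i\rangle}{12\pi^3}\ln p_\mathrm{max}^2+O(1).
\end{equation}
The coefficient is independent of $m$. It is nonzero in every gauge, because $B\neq0$.
So this number has no continuum limit, even for smooth sources. A similar obstruction is known
on surfaces of constant $t$ \cite{Ruij}. Replacing $S_0$ by $V$ makes Eq.~(\ref{number}) gauge
invariant and finite, since $W-V=O(p^{-2})$. The divergence is one source of a weak mass
dependence, although we have not determined its size on the lattices of Ref.~\cite{GKL}.

Real quarks present at $\tau=0^+$ would have an energy density proportional to $1/\tau$.
Equation~(\ref{main}) contains no such term, at any order in the sources. The quark energy per
unit rapidity starts from zero, like $\tau\ln(1/\tau)$.

As an illustration, take massless quarks and the dipole amplitude $\exp(-\qs^2\xt^2/4)$, for
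which $\Lambda_n^2=e^{-1-\gamma_E}\qs^2$. With $\nc=3$, $\bar\mu=\mu_\tau$ and $\nf$ flavors,
\begin{equation}
\frac{\eps_q}{\eps_g}\simeq\frac{g^2\nf}{16\pi^2}
\Big[\frac89\Big(4\ln\frac2{\qs\tau}-1-2\gamma_E\Big)+\frac5{18}\Big].
\end{equation}
For the values $g=2$ and $\nf=3$ used by GKL this is about $0.7$ at $\qs\tau=0.1$ and $0.4$ at
$\qs\tau=0.3$. The equilibrium ratio is $21\nf/32\approx2$. By this measure quarks are a
sizeable component at these times, but well below chemical equilibrium.

The range of validity should be kept in mind. Equation~(\ref{main}) is the leading order in $g$
at fixed $\alpha_n$, so it needs resummation when $g^2\ln(1/Q\tau)$ is large. We have not
computed the corrections that vanish with $Q\tau$. Our results do not determine the number of
light quarks at $\tau\gtrsim1/\qs$.

\section{Conclusions}

We have obtained the initial quark energy density and pressures of the glasma in closed form,
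to all orders in both color sources. Their ratios to the gluon energy density depend on each
nucleus through one logarithmic moment of its dipole amplitude. Heavy quarks decouple as
perturbation theory predicts, with the time dependence of Eq.~(\ref{e4}). The number of pairs
obtained by projecting on free spinors at $\tau=0^+$ is divergent, and it does not signal
chemical equilibrium at the instant of the collision.

\end{document}
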